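\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}\newcommand{\A}{\mathbb A}\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}\newcommand{\fk}{\mathfrak k}
\newtheorem*{result}{Main Results}
\newtheorem*{conseq}{Corollary}
\newtheorem*{quest}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Homotopy Invariant Chern Numbers]{Homotopy Invariant Chern Numbers and Bott Classes of Cyclic Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirzebruch asked which linear combinations of Chern numbers are topological invariants of smooth complex projective varieties. We answer this question for orientation-preserving homotopy equivalences, in every dimension and with arbitrary coefficients. Over $\Q$ the only invariants are combinations of the Euler characteristic and the signature. Over $\Z$ there is also one congruence for each monomial Chern number, with modulus given by denominators of Bernoulli numbers, and there is nothing else. As a consequence, we determine the ideal of the oriented cobordism ring formed by differences of homotopy equivalent manifolds, which Kahn computed rationally in 1965. The varieties that we construct are cyclic covers of rational varieties.
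\end{abstract}
\maketitle

\section{Introduction}

Problem 31 of Hirzebruch's 1954 list \cite{Hi} asks for the linear combinations of Chern numbers that are topological invariants of smooth complex projective varieties. Kotschick \cite{Ko1,Ko2} solved it, with rational coefficients, for diffeomorphisms and homeomorphisms. When orientations are preserved, the invariants are spanned by the Euler characteristic and the Pontryagin numbers. Kahn \cite{Ka} had shown that multiples of the signature are the only rational Pontryagin numbers that are oriented homotopy invariants of smooth manifolds. These theorems do not decide the homotopy version of Hirzebruch's problem, because Kotschick's examples are diffeomorphic and Kahn's need not be algebraic.

Rational coefficients also hide some invariants. For instance, the first Pontryagin class is a homotopy invariant modulo $24$ \cite{AH}. We know of no complete list of the congruences that a homotopy equivalence imposes on characteristic numbers, even for smooth manifolds.

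In this paper we give the list, both for varieties and for smooth manifolds. Let $m(j)$ be the integer of Adams \cite{Ad}, defined by
\[
v_p(m(j))=\min_{p\nmid k}v_p(k^j-1)\qquad\text{for every prime }p.
\]
It equals $2$ for odd $j$, and it is the denominator of $B_j/2j$ for even $j$. Thus $m(2)=24$, $m(4)=240$ and $m(6)=504$. For a partition $\omega=(\omega_1,\dots,\omega_r)$, put
\[
m(\omega)=\gcd\bigl(m(\omega_1),\dots,m(\omega_r)\bigr),
\]
and let $s_\omega$ be the monomial symmetric function of type $\omega$ in the Chern roots. Call $\omega$ \emph{even} if all its parts are even. In that case $s_\omega$ is a polynomial in the Pontryagin classes. Write $\sigma$ for the signature, and set
\[
\fk_n^0=\{y\in\Omega^U_{2n}\mid c_n(y)=\sigma(y)=0,\ \ s_\omega(y)\equiv0 \bmod m(\omega)\text{ for all }\omega\vdash n\}.
\]
Throughout, homotopy equivalences are required to preserve orientation.

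\begin{result}\
\begin{enumerate}
\item[(a)] If $X$ and $X'$ are homotopy equivalent smooth projective $n$-folds, then $[X]-[X']\in\fk^0_n$ (see Proposition~\ref{prop:inv}).
\item[(b)] These differences generate $\fk_n^0$. It suffices to use simply connected varieties with ample canonical bundle (see Theorem~\ref{thm:proj}).
\item[(c)] A class in $\Omega^{SO}_d$, $d>0$, is the difference of two homotopy equivalent closed manifolds if and only if its signature and Stiefel--Whitney numbers vanish and each of its numbers $s_\omega$, with $\omega$ even, is divisible by $m(\omega)$ (see Theorem~\ref{thm:smooth}).
\end{enumerate}
\end{result}

Part (a) follows quickly from Adams' work on the groups $J(X)$. The contribution of this paper is the converse.

The proof rests on three descriptions of one object. The power map $L\to L^{u}$ of a line bundle defines a \emph{Bott class}. In complex cobordism this class is the series $[u](x)/x$, and its coefficients generate the ideal defined by our congruences, after localization at a suitable prime. In stable cohomotopy it depends, up to a unit, only on the class of $L$ modulo a power of $u$. In algebraic geometry it is represented by a cyclic cover. By changing $L$ we can therefore move the Chern numbers of a cyclic cover through the whole ideal, while the homotopy type changes only in the middle dimension. We make these changes along disjoint exceptional divisors, so that their effects add exactly. This lets us keep the Euler characteristic and the signature fixed, and surgery then yields a homotopy equivalence.

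Since $\Q$ and $\Q/\Z$ are injective abelian groups, parts (a) and (b) have the following consequence. Its second part covers all congruences, by the inclusion $\Z/N\subset\Q/\Z$.

\begin{conseq}\
\begin{enumerate}
\item[(a)] A rational linear combination of Chern numbers is a homotopy invariant of smooth projective $n$-folds if and only if it is a combination of $c_n$ and $\sigma$.
\item[(b)] A homomorphism $\Omega^U_{2n}\to\Q/\Z$ is a homotopy invariant of smooth projective $n$-folds if and only if it has the form
\[
a\,c_n+a'\sigma+\sum_{\omega\vdash n}\frac{a_\omega}{m(\omega)}\,s_\omega,\qquad a,a'\in\Q,\quad a_\omega\in\Z.
\]
\end{enumerate}
\end{conseq}

Our examples are not spin in general, so the following remains open.

\begin{quest}
What are the corresponding subgroups for spin manifolds and for spin projective varieties?
\end{quest}

\begin{rem}
Several of our tools come from the topology of complete intersections. The use of fibrewise power maps as normal invariants goes back to Sullivan. It was developed by Brumfiel and Madsen \cite{BM} and applied to complete intersections by Crowley and Nagy \cite{CN}. Libgober and Wood \cite{LW} studied homotopy equivalences between complete intersections, and Wood \cite{Wo} studied Kervaire invariants of hypersurfaces. The cancellation theorem that we use is Kreck's \cite{Kr}.
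\end{rem}

\subsection{Outline of the paper}
Section~\ref{sec:back} recalls the facts that we need from cobordism and surgery. Section~\ref{sec:cong} proves the congruences and identifies their ideal by means of the Bott class. Section~\ref{sec:covers} gives a criterion for two cyclic covers to be homotopy equivalent. Section~\ref{sec:real} constructs the varieties and proves parts (b) and (c). Section~\ref{sec:ex} makes the answer explicit in complex dimensions $3$, $4$ and $6$.

\section{Background material}\label{sec:back}

\subsection{Notation}
Varieties are defined over $\mathbb C$. We write $\LL_n=\Omega^U_{2n}$ and $\LL=\bigoplus_n\LL_n$. The cobordism Euler class of a line bundle $L$ on $X$ is $e(L)\in MU^2(X)$. If $X$ is closed and stably complex, then $\int_X\colon MU^*(X)\to\LL$ denotes the pushforward to a point. The Euler characteristic is $\chi$, and a subscript $(p)$ denotes localization at $p$.

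\subsection{Cobordism and formal groups}
Let $F$ be the formal group law with $e(L\otimes L')=F(e(L),e(L'))$, and let $[k](x)$ be its $k$-series. By Quillen's theorem \cite{Qu}, $F$ is the universal formal group law.

Put $\beta(x)=1+\sum_{j\ge1}b_jx^j$. The associated multiplicative characteristic class is $\beta(\xi)=\sum_\omega s_\omega(\xi)b^\omega$, where $b^\omega=\prod_i b_{\omega_i}$. The homomorphism
\[
h\colon\LL\to\Z[b_1,b_2,\dots],\qquad h[M]=\langle\beta(-TM),[M]\rangle,
\]
classifies the formal group law with exponential $x\beta(x)$.

Let $\nu_r=\ell$ if $r$ is a power of a prime $\ell$, and let $\nu_r=1$ otherwise. Lazard's lemma \cite{La} says that if a formal group law $G$ equals $x+y$ modulo degree $r$, then for a unique $c$ we have, modulo degree $r+1$,
\begin{equation}\label{eq:lazard}
G(x,y)\equiv x+y+c\,\frac{(x+y)^r-x^r-y^r}{\nu_r},\qquad
[k]_G(x)\equiv kx+c\,\frac{k^r-k}{\nu_r}\,x^r.
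\end{equation}

The group $\LL_n$ is generated by smooth projective toric varieties \cite{BR}. The map $\LL\to\Omega^{SO}_*/\text{torsion}$ is onto, the torsion of $\Omega^{SO}_*$ is killed by $2$, and the oriented classes with vanishing Stiefel--Whitney numbers form the ideal $2\Omega^{SO}_*$. These last three facts are due to Milnor, Novikov, Rokhlin and Wall; see \cite[Chapter IX]{St}.

\subsection{Normal maps}
Let $X$ be a closed oriented $2n$-manifold, and let $V$ be an oriented virtual bundle of rank zero on $X$. A \emph{normal map} for $V$ is a map $f\colon M\to X$ from a closed $2n$-manifold, together with a stable isomorphism $TM\cong f^*(TX-V)$. Its degree may be any integer.

By Atiyah duality \cite{At} and transversality, bordism classes of normal maps form the stable cohomotopy group $\pi^0(X^{-V})$ of the Thom spectrum. If $V=E'-E$, then a proper fibre-preserving map $E\to E'$ defines such a class. It is represented by the transverse inverse image of the zero section. The product
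\[
\pi^0(X^{-V})\times\pi^0(X^{-W})\to\pi^0(X^{-V-W})
\]
sends $(f,\eta)$ to the composite $f\circ g$, where $g$ is a normal map to $M$ representing $f^*\eta$.

Suppose that $X$ is simply connected and $n\ge3$. A normal map of degree one is bordant to a homotopy equivalence if and only if $\sigma(M)=\sigma(X)$, for even $n$, or its Kervaire invariant vanishes, for odd $n$ \cite{Br}.

\begin{thm}[{Kreck \cite[Theorem D and Corollary 4]{Kr}}]\label{thm:kreck}
Let $X$ be simply connected and $n\ge3$. Let $M_0\to X$ and $M_1\to X$ be bordant $n$-connected normal maps with $\chi(M_0)=\chi(M_1)$. If $n$ is even, assume that $S^n\times S^n$ is a connected summand of $M_0$. Then there is an orientation-preserving diffeomorphism $M_0\to M_1$.
\end{thm}

To obtain this formulation, take the Moore--Postnikov factorization of the map $X\to BO$ classifying $V-TX$. The two normal maps then give bordant normal $(n-1)$-smoothings.

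\subsection{The Kervaire invariant in odd degree}\label{sec:kerv}
Let $n$ be odd. Browder's construction of the Kervaire invariant \cite[III.4]{Br} uses only mod $2$ cohomology, and it applies to a normal map $f$ of odd degree. We recall it.

The dual of $M^{-TM}\to X^{V-TX}$ is a stable map $X^{-V}\to M_+$, whose composite with $f$ is a $2$-local equivalence. This gives a $2$-local stable map $\Phi_f\colon X_+\to M_+$ with $f\Phi_f\simeq1$. Let $K(f)$ be the kernel of $\Phi_f^*$ on $H^n(M;\F_2)$. It is the orthogonal complement of $f^*H^n(X;\F_2)$. For $x\in K(f)$, evaluate the functional square $Sq^{n+1}$ of $x\circ\Phi_f$ on $[X]$. The result is a quadratic refinement of the nonsingular intersection form on $K(f)$. Its Arf invariant $\kappa(f)$ is a normal bordism invariant.

If $g$ represents $f^*\eta$, with $\eta$ of degree one, then $\Phi_{fg}\simeq\Phi_g\Phi_f$. By naturality of the functional square, $K(fg)=K(g)\oplus g^*K(f)$ as quadratic spaces. Hence
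\begin{equation}\label{eq:kerv}
\kappa(fg)=\kappa(f)+\kappa(g).
\end{equation}

\section{Adams operations, Bott classes and congruences}\label{sec:cong}

In this section we prove that the congruences are necessary, and we find generators for the ideal that they define.

\begin{df}
Let $R=\Z[b_1,b_2,\dots]/(m(j)b_j:j\ge1)$, graded by $\deg b_j=j$. Let $\fk\subset\LL$ be the kernel of the homomorphism $\LL\to R$ given by $[M]\mapsto\langle\beta(TM),[M]\rangle$.
\end{df}

For $n>0$ we have $R_n=\bigoplus_{\omega\vdash n}(\Z/m(\omega))\,b^\omega$. Thus $\fk_n^0=\fk_n\cap\ker c_n\cap\ker\sigma$.

\begin{prop}\label{prop:inv}
Let $M$ and $M'$ be homotopy equivalent closed oriented manifolds. Then $s_\omega[M]\equiv s_\omega[M']\bmod m(\omega)$ for every even $\omega$. If both manifolds are stably complex, this holds for every $\omega$.
\end{prop}

\begin{proof}
If $\omega$ has an odd part, then $m(\omega)=2$. Chern numbers modulo $2$ are Stiefel--Whitney numbers, which are homotopy invariants. So it suffices to treat even $\omega$.

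Let $f\colon M\to M'$ be a homotopy equivalence. Then $\xi=f^*TM'-TM$ is stably fibre homotopy trivial \cite{At}. By Adams \cite[III, Theorem 1.1]{Ad}, for every $N\ge1$ it can be written as a finite sum
\[
\xi=\sum_k k^N(\psi^k-1)\eta_k,\qquad \eta_k\in KO(M).
\]

Fix a prime $p$, and set $b_j=0$ for odd $j$. Let $R'$ be the resulting quotient of $R_{(p)}$, and let $\bar H^*$ be $H^*(M;\Z)$ modulo torsion. Then $\beta$ is a homomorphism from $KO(M)$ to the multiplicative group
\[
1+\bigoplus_{j>0}\bar H^{4j}\otimes R'_{2j},
\]
which is a finite $p$-group. For large $N$, it therefore kills the terms with $p\mid k$.

In $\bar H^*$ we have $s_\omega(\psi^k\eta)=k^{|\omega|}s_\omega(\eta)$, as one checks rationally with the Chern character. If $p\nmid k$, then $k^{|\omega|}b^\omega=b^\omega$ in $R'$. So $\beta$ kills the remaining terms as well. Thus $\beta(f^*TM')=\beta(TM)$. Evaluation on $[M]$ gives the congruences at $p$.
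\end{proof}

Since $\chi$ and $\sigma$ are homotopy invariants, this proves part (a) of the Main Results.

\begin{df}
An odd prime $u\ne p$ is \emph{admissible for $p$} if $v_p(u^j-1)=v_p(m(j))$ for all $j\ge1$. The \emph{Bott class} in cobordism is
\[
\theta^u(x)=[u](x)/x\in\LL[[x]].
\]
\end{df}

Admissible primes exist. For $p=2$ take $u=3$. For odd $p$, take any odd prime that is a primitive root modulo $p^2$, which exists by Dirichlet's theorem.

\begin{thm}\label{thm:ideal}
If $u$ is admissible for $p$, then $\fk_{(p)}$ is generated by the coefficients of $\theta^u(x)-u$.
\end{thm}

\begin{proof}
The ideal defining $R_{(p)}$ is generated by the coefficients of $\beta(ux)-\beta(x)$. It is therefore preserved by the involution $\beta\mapsto1/\beta$. Hence $\fk_{(p)}$ is also the kernel of $h\colon\LL_{(p)}\to R_{(p)}$. Over $R_{(p)}$ the exponential $x\beta(x)$ commutes with multiplication by $u$, so $[u](x)=ux$ there. Thus the stated coefficients lie in $\fk_{(p)}$.

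Let $B$ be the quotient of $\LL_{(p)}$ by these coefficients. We construct a strict isomorphism from the additive law to $F$ over $B$ which commutes with $x\mapsto ux$.

Suppose that coordinate changes commuting with $x\mapsto ux$ have transformed $F$ into a law $G$ that is additive modulo degree $j+1$. We still have $[u]_G(x)=ux$. So the element $c$ in \eqref{eq:lazard} satisfies
\[
c\,\frac{u^{j+1}-u}{\nu_{j+1}}=0.
\]
If $j+1$ is a power of $p$, then $v_p(u^j-1)=v_p(m(j))=1$, and hence $c=0$. Otherwise $\nu_{j+1}$ is a unit in $B$. The series $g(x)=x+(c/\nu_{j+1})x^{j+1}$ then commutes with $x\mapsto ux$, and $g^{-1}G(g(x),g(y))$ is additive modulo degree $j+2$.

In the limit we obtain $E(x)=x+\sum_ja_jx^{j+1}$ with
\[
F(E(x),E(y))=E(x+y),\qquad E(ux)=uE(x).
\]
The second equation gives $m(j)a_j=0$, so $b_j\mapsto a_j$ defines a homomorphism $R_{(p)}\to B$. By the first equation, its composite with $h$ classifies $F$. This composite is therefore the quotient map $\LL_{(p)}\to B$, which must then kill $\fk_{(p)}$.
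\end{proof}

\section{Homotopy types of cyclic covers}\label{sec:covers}

Fix $n\ge3$ and an odd prime $u$. In this section we show that two cyclic covers of degree $u$ with congruent branch data are distinguished, up to homotopy, only by $\chi$ and $\sigma$.

\subsection{The Bott class in cohomotopy}
For a line bundle $L$ on a finite complex $X$, put $V_L=L^u-L$. The map $z\mapsto z^u$ from $L$ to $L^u$ defines a class
\[
\vartheta(L)\in\pi^0(X^{-V_L})
\]
of degree $u$.

\begin{lm}\label{lm:cont}
There is a power $q$ of $u$, depending only on $n$ and $u$, with the following property. For all line bundles $L$ and $A$ on a finite complex of dimension at most $2n$, we have $\vartheta(L\otimes A^q)=\vartheta(L)\cdot\eta$ for some class $\eta$ of degree one.
\end{lm}

\begin{proof}
It suffices to treat $P=\PP^n\times\PP^n$, with $L=\cO(1,0)$ and $A=\cO(0,1)$. Let $P_0=\PP^n\times\{[1:0:\dots:0]\}$. Put $L_r=L\otimes A^{u^r}$ and $V_r=V_{L_r}$.

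Multiplication by $\vartheta(L)$ is induced by a map of Thom spectra
\[
t_r\colon P^{-V_r}\to P^{V_L-V_r}.
\]
Under the Thom isomorphisms, $t_r$ is multiplication by $u$ on homology. Its fibre $W_r$ therefore has $H_k(W_r)=H_{k+1}(P)/u$. We must show that, for some $r$, the restriction $o_r\in\pi^0(W_r)$ of $\vartheta(L_r)$ is zero.

Let $W$ be the corresponding fibre over $P_0$. There $L_r=L$, so $o_0$ vanishes on $W$ and comes from $\pi^0(W_0/W)$. Raising the coordinates of the second factor to the $u$th power induces maps $W_{r+1}\to W_r$ that pull $o_r$ back to $o_{r+1}$. This self-map of $P$ is zero on $H_*(P,P_0)/u$. Hence each map $W_{r+1}/W\to W_r/W$ is zero on integral homology.

By the universal coefficient theorem, a composite of two such maps is zero on cohomology with any coefficients. It therefore raises the Atiyah--Hirzebruch filtration on cohomotopy. The spectra $W_r/W$ are finite, with cells in a range of dimensions independent of $r$. So $o_r=0$ for large $r$.

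The resulting class $\eta$ has degree one, because both Bott classes have degree $u$.
\end{proof}

We fix such a $q$ from now on.

\subsection{Cyclic covers}
Let $X$ be a simply connected smooth projective $n$-fold, and let $L$ be very ample. Choose $s\in H^0(X,L^u)$ with smooth divisor $D$, and put
\[
X(L)=\{z\in L\mid z^u=s\},\qquad f\colon X(L)\to X.
\]
The map $z\mapsto z^u-s$ is transverse to the zero section and properly homotopic to $z\mapsto z^u$. Thus $f$ is a normal map representing $\vartheta(L)$.

The power map pulls the cobordism Thom class of $L^u$ back to $\theta^u(e(L))$ times that of $L$. Indeed, this can be checked over $\PP^\infty$, where restriction to the zero section is injective. It follows that
\begin{equation}\label{eq:class}
[X(L)]=\int_X\theta^u(e(L)).
\end{equation}

The next lemma is a known Lefschetz theorem; compare \cite{Co}.

\begin{lm}\label{lm:lef}
The variety $X(L)$ is simply connected, and $f$ is $n$-connected.
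\end{lm}

\begin{proof}
The divisor $D$ is ample in both $X$ and $X(L)$. Since $n\ge3$, the three spaces have the same fundamental group.

The affine variety $U=X\smallsetminus D$ has the homotopy type of an $n$-dimensional complex. By duality, $H_k(X(L),D)\to H_k(X,D)$ is the map
\[
H^{2n-k}(U;f_*\Z)\to H^{2n-k}(U;\Z)
\]
induced by the trace, which is a surjection of local systems. Both groups vanish for $k<n$, and the map is onto for $k=n$. So the relative homology of $f$ vanishes in degrees at most $n$. The Hurewicz theorem finishes the proof.
\end{proof}

\begin{lm}\label{lm:arf}
If $n$ is odd, then $\kappa(f)$ depends only on $u$ and $\chi(X)-\chi(X(L))$.
\end{lm}

\begin{proof}
By Lemma~\ref{lm:lef} and Poincar\'e duality, $f$ is an isomorphism on mod $2$ cohomology outside degree $n$. Hence $K(f)$ has dimension $2r=\chi(X)-\chi(X(L))$.

Let $\tau(z)=\zeta z$ generate the covering group. It changes the isomorphism $TX(L)\oplus f^*L^u\cong f^*(TX\oplus L)$ by the scalar $\zeta$ on $L$, which is homotopic to the identity. So $\tau\Phi_f\simeq\Phi_f$, and $\tau$ preserves the quadratic form on $K(f)$.

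Since $u$ is odd, the $\tau$-invariant mod $2$ classes are those coming from $X$. Thus $\Z/u$ acts freely on $K(f)\smallsetminus\{0\}$. The number of zeros of the quadratic form is therefore $1$ modulo $u$. This number is
\[
2^{2r-1}+(-1)^{\kappa(f)}2^{r-1}.
\]
Its two possible values differ by $2^r$, so at most one of them is $1$ modulo $u$.
\end{proof}

\begin{lm}\label{lm:handle}
Let $n$ be even. There is an integer $k$, depending only on $n$ and $u$, such that if $L^u$ generates $k$-jets at some point, then $s$ can be chosen so that $S^n\times S^n$ is a connected summand of $X(L)$.
\end{lm}

\begin{proof}
Choose distinct primes $a_0=u,a_1,\dots,a_n$ with $\sum1/a_i<1$. Let $s_1$ be a section of $L^u$ that is nonzero at the given point. By finite determinacy, if $k$ is large there is a section $s_0$ with $s_0/s_1=\sum_{i\ge1}w_i^{a_i}$ in suitable local coordinates. Take $s$ to be a small general perturbation of $s_0+\varepsilon s_1$. Then $X(L)$ contains the Milnor fibre $T$ of $z^u-\sum w_i^{a_i}$.

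By \cite{Bri}, $T$ is parallelizable and $(n-1)$-connected, and its intersection form is even and unimodular. Its two indices of inertia count the tuples $0<j_i<a_i$ for which $\sum j_i/a_i$ lies, modulo $2$, in $(0,1)$ and in $(1,2)$. Both cases occur, so the form is indefinite and has a hyperbolic summand.

By the Whitney trick, a hyperbolic basis is represented by two embedded spheres meeting transversally at one point. Their normal bundles are stably trivial with Euler number zero, and hence trivial. A neighborhood of their union is $S^n\times S^n$ minus a disc.
\end{proof}

\begin{thm}\label{thm:covers}
Let $L_+$ and $L_-$ be very ample, with $L_+=L_-\otimes A^q$ for some line bundle $A$. Put $X_\pm=X(L_\pm)$. If $n$ is even, assume that $X_+$ is chosen as in Lemma~\ref{lm:handle}. If $\chi(X_+)=\chi(X_-)$ and $\sigma(X_+)=\sigma(X_-)$, then $X_+$ and $X_-$ are homotopy equivalent.
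\end{thm}

\begin{proof}
Let $f_\pm\colon X_\pm\to X$ be the covering maps. By Lemma~\ref{lm:cont}, $\vartheta(L_+)=\vartheta(L_-)\cdot\eta$ with $\eta$ of degree one. Let $g\colon M\to X_-$ represent $f_-^*\eta$. Then $f_-g$ is normally bordant to $f_+$.

If $n$ is even, then $\sigma(M)=\sigma(X_+)=\sigma(X_-)$. If $n$ is odd, then \eqref{eq:kerv} and Lemma~\ref{lm:arf} give
\[
\kappa(g)=\kappa(f_+)-\kappa(f_-)=0.
\]
In both cases we may change $g$ by a normal bordism so that it is a homotopy equivalence.

By Lemma~\ref{lm:lef}, $f_+$ and $f_-g$ are now bordant $n$-connected normal maps. Moreover $\chi(M)=\chi(X_-)=\chi(X_+)$. Theorem~\ref{thm:kreck} gives an orientation-preserving diffeomorphism $X_+\to M$, and we compose it with $g$.
\end{proof}

\section{Realization of cobordism classes}\label{sec:real}

We now prove the converse of Proposition~\ref{prop:inv}.

\begin{thm}\label{thm:proj}
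Let $y\in\fk^0_n$ be nonzero, and let $p$ be a prime. There are an integer $d$ prime to $p$ and homotopy equivalent smooth projective $n$-folds $X_\pm$ with
\[
[X_+]-[X_-]=dy.
\]
They can be chosen simply connected and with ample canonical bundle. In particular, differences of such varieties generate $\fk^0_n$.
\end{thm}

Before proving this, we deduce the result for smooth manifolds.

\begin{thm}\label{thm:smooth}
A class $x\in\Omega^{SO}_d$, $d>0$, is the difference of two homotopy equivalent closed manifolds if and only if $\sigma(x)=0$, all Stiefel--Whitney numbers of $x$ vanish, and $m(\omega)$ divides $s_\omega(x)$ for all even $\omega$.
\end{thm}

\begin{proof}
Necessity follows from Proposition~\ref{prop:inv}. Conversely, the vanishing of the Stiefel--Whitney numbers gives $x=2x'$. If $4\nmid d$, then $x'$ is torsion and $x=0$.

So let $d=2n$ with $n$ even. Lift $x'$ modulo torsion to $y'\in\LL_n$. Then $y=2y'$ maps to $x$, lies in $\fk_n$, and has signature zero. The $\chi_y$-genus has integral palindromic coefficients, so $c_n\equiv(-1)^{n/2}\sigma\bmod4$ on $\LL_n$. Hence $c_n(y)=4t$ for an integer $t$.

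The class $[\PP^1]$ lies in $\fk$ and is zero in $\Omega_2^{SO}$. Therefore
\[
y-t\,[\PP^1]^2\bigl([\PP^1]^2-[\PP^2]\bigr)^{n/2-1}
\]
is a lift of $x$ that lies in $\fk_n^0$. By Theorem~\ref{thm:proj}, it is a sum of differences of homotopy equivalent varieties. Taking connected sums gives a single pair of manifolds.
\end{proof}

\subsection{Changing the branch data along a divisor}
Fix $n\ge3$, a prime $p$, and a prime $u$ admissible for $p$. Let $q$ be as in Lemma~\ref{lm:cont}. Define $\Theta\in\LL[[x,a]]$ by
\[
\theta^u\bigl(F(x,[q](a))\bigr)-\theta^u(x)=a\,\Theta(x,a).
\]
By Theorem~\ref{thm:ideal}, all coefficients of $\Theta$ lie in $\fk_{(p)}$.

\begin{df}
For line bundles $N$ and $B$ on a smooth projective $(n-1)$-fold $Z$, put
\[
\gamma(Z,N,B)=\int_Z\Theta(e(B),e(N))\in\LL_n\cap\fk_{(p)}.
\]
\end{df}

Suppose that $Z\subset X$ is a smooth divisor, possibly disconnected, with normal bundle $N$. Whenever the two covers are defined, \eqref{eq:class} and the projection formula give
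\begin{equation}\label{eq:local}
[X(L\otimes\cO(qZ))]-[X(L)]=\gamma(Z,N,L|_Z).
\end{equation}
The right side is a sum over the components of $Z$.

\begin{lm}\label{lm:toric}
Let $Z$ be a smooth projective toric $(n-1)$-fold, and let $N^{-1}$ be ample on $Z$. There are a smooth variety $Y$ and a projective birational morphism $\pi\colon Y\to\A^n$ such that:
\begin{enumerate}
\item $\pi$ is an isomorphism over $\A^n\smallsetminus\{0\}$;
\item $\pi^{-1}(0)$ contains $Z$ as a divisor of $Y$ with normal bundle $N$;
\item $\pi^{-1}(0)$ supports a $\pi$-ample divisor.
\end{enumerate}
\end{lm}

\begin{proof}
Let $Q$ be the lattice polytope of $N^{-1}$, and let $C\subset\mathbb R^n$ be the cone over $Q\times\{1\}$. The total space of $N$ is the toric variety of the polyhedron $P=\{(w,t)\in C\mid t\ge1\}$. Its zero section corresponds to the compact facet.

Choose a basis of $\Z^n$ in the interior of $C$. To find one, extend a primitive interior vector to a basis, and add large multiples of it to the other basis vectors. Let $C_0$ be the cone spanned by this basis. Translate $P$ by a lattice vector so that its compact facet lies in the interior of $C_0$, and put $P'=P\cap C_0$.

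Every inward facet normal of $P$ is positive on $C_0\smallsetminus\{0\}$, so $C_0\smallsetminus P'$ is bounded. The toric variety of $P'$ is therefore the normalized blow-up of $\A^n=\operatorname{Spec}\mathbb C[C_0\cap\Z^n]$ in a monomial ideal of finite colength. Since $P'$ agrees with $P$ near the compact facet of $P$, this variety contains the total space of $N$ as an open subset.

Resolve its singularities by blow-ups with centers over the singular locus. This does not change a neighborhood of $Z$. All the blow-ups take place over the origin, which gives (1) and (3).
\end{proof}

\begin{prop}\label{prop:models}
There are finitely many triples $(\pi_i\colon Y_i\to\A^n,Z_i,N_i)$ as in Lemma~\ref{lm:toric}, and divisors $E_i$ supported on $\pi_i^{-1}(0)$, with the following properties.
\begin{enumerate}
\item For $E=E_i$ and for $E=E_i+qZ_i$, the divisor $E$ is $\pi_i$-very ample and $K_{Y_i}+(u-1)E$ is $\pi_i$-ample.
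\item The classes $\gamma_i=\gamma(Z_i,N_i,\cO(E_i)|_{Z_i})$ generate $(\fk_n)_{(p)}$ over $\Z_{(p)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\Theta(0,a)=\sum_{j\ge0}\Theta_ja^j$, with $\Theta_j\in\LL_{j+1}$. The series $[q](a)$ is invertible under composition over $\LL_{(p)}$. So Theorem~\ref{thm:ideal} shows that the $\Theta_j$ generate the ideal $\fk_{(p)}$.

For a smooth projective toric variety $S$ of dimension $n-1-j$, we have
\[
\gamma(\PP^j\times S,\cO_{\PP^j}(1),\cO)=[S]\sum_{k\le j}\Theta_k\,[\PP^{j-k}].
\]
Toric varieties span $\LL$. By induction on $j$, these classes span all the groups $\Theta_j\LL_{n-1-j}$. Hence finitely many classes $\gamma(Z_i,N_i',\cO)$, with $Z_i$ toric, generate $(\fk_n)_{(p)}$.

For fixed line bundles $A$ and $B$ on $Z_i$, the class $\gamma(Z_i,N_i'\otimes A^{k},B^{l})$ is a polynomial in $k$ and $l$ with coefficients in $\LL_n\otimes\Q$. It is therefore $p$-adically continuous in $k$ and $l$.

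First take $A$ ample and put $N_i=N_i'\otimes A^{-p^r}$, with $r$ large. Then $N_i^{-1}$ is ample, and the class $\gamma$ is unchanged modulo $p(\fk_n)_{(p)}$. Next apply Lemma~\ref{lm:toric}, and let $E_i$ be $p^{r'}$ times a divisor as in part (3) of that lemma. For large $r'$, property (1) holds and the class is again unchanged modulo $p(\fk_n)_{(p)}$. Nakayama's lemma gives (2).
\end{proof}

\subsection{Construction of the varieties}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
For $n\le2$ the numbers $c_n$ and $\sigma$ determine the cobordism class, so $\fk_n^0=0$. We may therefore assume $n\ge3$.

By Proposition~\ref{prop:models}, there are integers $k_i$ and an integer $d$ prime to $p$ with
\[
dy=\sum_ik_i\gamma_i.
\]
Choose $\sum|k_i|$ distinct points of $\A^n\subset\PP^n$. At $|k_i|$ of them, perform a translate of the modification $\pi_i$. The result is a smooth projective rational variety $X$, which is simply connected.

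Let $H$ be the pullback of a hyperplane, and let $E$ be the sum of all the copies of the $E_i$. Let $Z_+$ be the union of the copies of $Z_i$ with $k_i>0$, and let $Z_-$ be the union of those with $k_i<0$. Put
\[
L=\cO(aH+E),\qquad L_\pm=L\otimes\cO(qZ_\pm).
\]
For large $a$, these three bundles are very ample and the bundles $K_X\otimes L_\pm^{u-1}$ are ample. We may also assume that $L_+^u$ generates the jets required in Lemma~\ref{lm:handle} at a general point.

Let $X_\pm=X(L_\pm)$, with $X_+$ chosen as in that lemma if $n$ is even. Both varieties are simply connected by Lemma~\ref{lm:lef}. Their canonical bundles are the pullbacks of $K_X\otimes L_\pm^{u-1}$, and so are ample.

The bundle $\cO(H)$ is trivial on each copy of $Z_i$. Applying \eqref{eq:local} to $Z_+$ and to $Z_-$, and subtracting, we obtain
\[
[X_+]-[X_-]=\sum_ik_i\gamma_i=dy,
\]
whatever the value of $a$. Since $c_n(y)=\sigma(y)=0$, the two varieties have the same Euler characteristic and the same signature. Also $L_+=L_-\otimes\cO(Z_+-Z_-)^q$. By Theorem~\ref{thm:covers}, they are homotopy equivalent.

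As $p$ varies, the integers $d$ have no common prime factor. So $y$ lies in the subgroup generated by these differences.
\end{proof}

\section{Examples}\label{sec:ex}

Let $I_d\subset\Omega_d^{SO}$ be the subgroup described in Theorem~\ref{thm:smooth}. A class in $\LL_n$ lies in $\fk_n^0$ exactly when its number $c_n$ vanishes and its image lies in $I_{2n}$.

\subsection{Threefolds}
The numbers $(c_1^3,c_1c_2,c_3)$ identify $\LL_3$ with $2\Z\times24\Z\times2\Z$, and $\Omega_6^{SO}=0$. So the differences of homotopy equivalent threefolds generate $2\Z\times24\Z\times\{0\}$. In particular, the arithmetic genus is not a homotopy invariant modulo any integer $N>1$.

\subsection{Fourfolds}
The pair $(\sigma,p_2)$ takes the values $(1,10)$ on $\PP^4$ and $(1,9)$ on $\PP^2\times\PP^2$, and it identifies $\Omega_8^{SO}$ with $\Z^2$. The signature theorem gives
\[
s_{(2,2)}=p_2,\qquad s_{(4)}=p_1^2-2p_2=5p_2-45\sigma.
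\]
The moduli of these two numbers are $24$ and $240$. Thus $I_8$ is generated by $48([\PP^4]-[\PP^2]^2)$, and
\[
\Omega_8^{SO}/I_8\cong\Z\oplus\Z/48.
\]
Every homotopy invariant Chern number of projective fourfolds, with any coefficients, is therefore determined by $c_4$, by $\sigma$, and by $c_2^2-2c_1c_3$ modulo $48$.

\subsection{Sixfolds}
The kernel of the signature on $\Omega_{12}^{SO}\cong\Z^3$ has the basis
\[
x_1=[\PP^6]-[\PP^2]^3,\qquad x_2=[\PP^2][\PP^4]-[\PP^2]^3.
\]
The numbers $(s_{(6)},s_{(4,2)},s_{(2,2,2)})$ have moduli $(504,24,24)$. Their values are $(7,42,8)$ on $x_1$ and $(0,15,3)$ on $x_2$. Hence $I_{12}$ has the basis $72x_1$, $8x_2$, and
\[
\Omega_{12}^{SO}/I_{12}\cong\Z\oplus\Z/72\oplus\Z/8.
\]

\end{document}
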